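\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Thresholds of Constraint Satisfaction Problems:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We give a short, self-contained proof of Istrate's theorem \cite{istrate} that
random constraint satisfaction problems with extremely well-behaved constraints
have a sharp threshold. The sharp half of the Creignou--Daud\'e classification
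of boolean problems follows. The proof uses neither the Friedgut--Bourgain
theorem nor hypercontractivity, and works by conditioning on a subcritical part
of the formula. It also bounds the relative width of the threshold by
$O(1/\ln n)$.

\section{Introduction}

The question of which random constraint satisfaction problems have a sharp
threshold goes back to the work of Friedgut and Bourgain \cite{friedgut}. They
showed that a monotone property with a coarse threshold has a \emph{booster}, a
structure of bounded size whose presence makes the property noticeably more
likely. Friedgut settled the case of $k$-SAT by ruling boosters out.

Molloy \cite{molloy} and Creignou and Daud\'e \cite{cd03} introduced general
models in which to ask the question, and the latter conjectured the answer for
the boolean domain. Istrate \cite{istrate} proved that over any finite domain
the threshold is sharp when the constraints are \emph{extremely well-behaved},
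and deduced the conjecture. Creignou and Daud\'e treated the boolean case
independently \cite{cd04,cd09}, and Hatami and Molloy \cite{hm} handled further
families. All these proofs rest on the theorems of \cite{friedgut}. Istrate's
also needs a strengthening from \cite{hunting}, an iterated replacement of the
booster by random constraints, and a sprinkling lemma from \cite{af}.

More recently Carenini \cite{car1} obtained thresholds of relative width
$O(1/\ln n)$ for $k$-SAT and other covering problems, using the sharper form of
Bourgain's theorem in \cite{kllm}. Polynomial bounds for $k$-SAT that avoid
Friedgut's theorem were then found by Carenini \cite{car2} and by OpenAI
\cite{openai} (see Gamarnik's exposition \cite{gamarnik}). Zakharov
\cite{zakharov} adapted the second argument to not-all-equal satisfiability and
hypergraph $2$-coloring. For those problems it gives a much better width than
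ours. However, it needs $k\ge3$ and uses an explicit formula for the probability
that a new clause destroys all solutions, whereas Istrate's theorem includes
$k=2$ and general templates. We know of no earlier proof of that theorem which
avoids a general booster theorem.

This note gives such a proof. We split the random formula into two independent
parts $A$ and $B$, where $A$ has a constant fraction of the constraints but is
so sparse that its components are small and have at most one cycle. If the
threshold is coarse, Jensen's inequality shows that $A$ alone can point to
constraints with a good chance of being pivotal. But a constraint can be pivotal
only if fixing the few variables of its component destroys satisfiability, and a
counting argument shows this to be unlikely. The only tools are Parseval's
identity, the inequalities of Jensen and Cauchy--Schwarz, and first moments.

\section{Preliminaries}

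\begin{definition}\label{def:model}
Fix a domain $\DD=\{0,\ldots,t-1\}$, an arity $k\ge2$ and a set $\CC$ of $s$
nonempty relations $C\subseteq\DD^k$, the \emph{templates}. A \emph{constraint}
is a pair consisting of a template and an ordered $k$-tuple of distinct
variables, taken from a set of $n$ variables. Let $\Omega$ be the set of all
constraints, so that $|\Omega|\le sn^k$. A \emph{formula} is a subset of
$\Omega$, read as a conjunction. The random formula $\Phi_p$ of the model
$CSP(\CC)$ contains each constraint independently with probability $p$.
\end{definition}

Let $\mu(p)$ be the probability that $\Phi_p$ is unsatisfiable. If $\Omega$
itself is unsatisfiable then $\mu$ increases strictly from $0$ to $1$, and we
define $p_\epsilon=p_\epsilon(n)$ by $\mu(p_\epsilon)=\epsilon$.

\begin{definition}
$CSP(\CC)$ has a \emph{sharp threshold} if
$(p_{1-\epsilon}-p_\epsilon)/p_{1/2}\to0$ as $n\to\infty$, for each fixed
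$0<\epsilon<1/2$.
\end{definition}

\begin{definition}\label{def:cycle}
The \emph{incidence graph} of a formula is the bipartite graph on its
constraints and the variables occurring in them, in which each constraint is
joined to its $k$ variables. Connectedness, components and the number of cycles
of a formula refer to this graph. A formula \emph{is a cycle} if its incidence
graph becomes a cycle once the variables of degree one are deleted.
\end{definition}

\begin{remark}
Two constraints with exactly two common variables form a cycle, also when $k=2$.
This is the convention of \cite{hm}. The proof in \cite{istrate} needs it too,
since such pairs occur near the threshold with probability bounded away from
zero.
\end{remark}

We use three standard facts about an increasing function
$h:2^\Omega\to\{0,1\}$ (see \cite{odonnell}), and recall their proofs. Let
\[
D_ch(\Phi)=h(\Phi\cup\{c\})-h(\Phi\setminus\{c\})\in\{0,1\}
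\]
indicate that $c$ is \emph{pivotal}. For $0<p<1$ put $\sigma=\sqrt{p(1-p)}$ and
$\chi_c(\Phi)=(\one_{c\in\Phi}-p)/\sigma$. The products
$\chi_S=\prod_{c\in S}\chi_c$ form an orthonormal basis with respect to the law
of $\Phi_p$. Write $h=\sum_S\hat h(S)\chi_S$. Applying $D_c$ term by term gives
\begin{equation}\label{eq:derivative}
\sigma D_ch=\sum_{S\ni c}\hat h(S)\chi_{S\setminus\{c\}}.
\end{equation}
Next, the \emph{total influence} of $h$ satisfies
\begin{equation}\label{eq:influence}
I:=\sigma^2\sum_c\E D_ch(\Phi_p)=\sum_S|S|\,\hat h(S)^2
=\sigma^2\frac{d}{dp}\E h(\Phi_p).
\end{equation}
The first identity is Parseval's applied to (\ref{eq:derivative}), since
$D_ch=(D_ch)^2$. The second is the Margulis--Russo formula: $\E h$ is affine in
the probability of including each single $c$, with slope $\E D_ch$. Finally,
(\ref{eq:derivative}) gives $\sigma\E D_ch=\hat h(\{c\})$. Since
$\sum_c\hat h(\{c\})^2\le1$, Cauchy--Schwarz yields
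\begin{equation}\label{eq:sqrt}
\sum_c\E D_ch(\Phi_p)\le\sqrt{\frac{|\Omega|}{p(1-p)}}.
\end{equation}

Constants implicit in $O(\cdot)$ depend only on $k$, $t$ and $\CC$, and $n$ is
always assumed large.

\section{Sharp thresholds of extremely well-behaved constraint satisfaction problems}

The following notions are Molloy's \cite{molloy}, except for condition (W4),
which is Istrate's \cite{istrate}.

\begin{definition}
The \emph{bad} values form the smallest subset of $\DD$ closed under the
following rule: $\delta$ is bad if, for some template $C$ and position $i$,
every tuple of $C$ with $\delta$ in position $i$ has a bad value in another
position. (The recursion starts from the case where there is no such tuple.)
All other values are \emph{good}.
\end{definition}

Thus a good value, placed in any position of any template, extends to a
satisfying tuple of good values.

\begin{definition}
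The set $\CC$ is \emph{extremely well-behaved} if:
\begin{enumerate}
\item[(W1)] some value is good;
\item[(W2)] each constant tuple $(\delta,\ldots,\delta)$, $\delta\in\DD$,
violates some template;
\item[(W3)] each formula that is a cycle can be satisfied using good values
only;
\item[(W4)] for each good value $\delta$ some template $\Gamma_\delta\in\CC$
implies $(x_1=\delta)\vee\cdots\vee(x_k=\delta)$.
\end{enumerate}
\end{definition}

Sets satisfying (W1)--(W3) are called \emph{very well-behaved}, and can have a
coarse threshold \cite{molloy,istrate}. Assuming $k\ge2$ loses nothing, since
(W1) and (W2) are incompatible for $k=1$. The first assertion below is
Theorem~1 of \cite{istrate}.

\begin{theorem}\label{thm:main}
If $\CC$ is extremely well-behaved, then $CSP(\CC)$ has a sharp threshold.
Moreover, there is $\gamma=\gamma(\CC)>0$ such that, for each $0<\epsilon<1/2$
and all sufficiently large $n$,
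\[
\ln\frac{p_{1-\epsilon}}{p_\epsilon}\le\frac{2\ln(1/\epsilon)}{\gamma\ln n}.
\]
\end{theorem}

Now let $\DD=\{0,1\}$ and exclude trivially satisfiable problems by assuming
(W2). Creignou and Daud\'e \cite{cd03} showed that the threshold is coarse if
some template implies a literal or a relation $x_i\ne x_j$. As in
\cite{istrate}, the theorem supplies the converse.

\begin{corollary}
Let $\CC$ be a set of boolean templates satisfying (W2). If no template implies
a literal or a relation $x_i\ne x_j$, then $CSP(\CC)$ has a sharp threshold.
\end{corollary}

\begin{proof}
No literal is implied, so both values are good. For $\Gamma_\delta$ take a
template violated by $(1-\delta,\ldots,1-\delta)$. It remains to check (W3).

Let $y_1,\ldots,y_m,y_{m+1}=y_1$ be the shared variables of a cycle, in order,
and let $R_i$ be the projection of the $i$th constraint onto $(y_i,y_{i+1})$. It
suffices to satisfy all the $R_i$. Each $R_i$ allows both values in either
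coordinate and is not the relation $\ne$, so it is equality or contains at least
three pairs. If all are equalities, set every $y_i$ to $0$. Otherwise we may
assume that $R_m$ contains three pairs. Then some value of $y_1$ satisfies $R_m$
together with either value of $y_m$. Start from it and choose $y_2,\ldots,y_m$
in turn to satisfy $R_1,\ldots,R_{m-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Given $0<q<p<1$, put $r=(p-q)/(1-q)$, and let $A$ and $B$ be independent copies
of $\Phi_q$ and $\Phi_r$. Then $A\cup B$ is distributed as $\Phi_p$. The
following inequality takes the place of the Friedgut--Bourgain theorem. It is
the familiar convexity bound for noise stability (cf.\ \cite{odonnell}), written
for the one-sided noise used in \cite{abgm,kllm}.

\begin{proposition}\label{prop:jensen}
Let $f:2^\Omega\to\{0,1\}$ be increasing, with variance $V>0$ and total
influence $I$ at $p$. Let $\Delta_c=\E[D_cf(A\cup B)\mid A]$ be the probability,
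given $A$, that $c$ is pivotal. Then
\[
V\rho^{I/V}\le\sigma^2\sum_c\E\Delta_c^2,
\qquad\text{where }\rho=\frac{q(1-p)}{p(1-q)}<1.
\]
\end{proposition}

\begin{proof}
The random variables
$\psi_c=\E[\chi_c(A\cup B)\mid A]=(1-r)(\one_{c\in A}-q)/\sigma$ are
independent, with mean $0$ and variance $\rho$. Hence the functions
$\E[\chi_S(A\cup B)\mid A]=\prod_{c\in S}\psi_c$ are orthogonal, with squared
norms $\rho^{|S|}$. Conditioning (\ref{eq:derivative}) on $A$ therefore gives
\[
\sigma^2\sum_c\E\Delta_c^2=\sum_{S\ne\emptyset}|S|\rho^{|S|-1}\hat f(S)^2
\ge\sum_{S\ne\emptyset}\rho^{|S|}\hat f(S)^2.
\]
The weights $\hat f(S)^2/V$, $S\ne\emptyset$, sum to $1$, and by
(\ref{eq:influence}) they give $|S|$ the mean $I/V$. Apply Jensen's inequality
to the convex function $x\mapsto\rho^x$.
\end{proof}

To prove that $I$ is large, we will choose $q$ so that the $\Delta_c$ are almost
always small. From now on $\CC$ is extremely well-behaved. The first lemma also
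appears in \cite{istrate}.

\begin{lemma}\label{lem:good}
A formula with at most one cycle can be satisfied using good values only.
\end{lemma}

\begin{proof}
Use induction on the number of constraints, the empty formula being trivial.
Suppose some constraint shares at most one variable with the others. Satisfy the
others by induction, and extend the good value of the shared variable to this
constraint. If there is no shared variable, start from any good value, using
(W1).

Otherwise, deleting the variables of degree one from the incidence graph leaves
a graph with minimum degree at least two and at most one cycle. Such a graph is
a cycle, so (W3) applies.
\end{proof}

\begin{definition}
A formula with $j\ge1$ constraints and $v$ variables is \emph{irregular} if
\[
\text{(i) } v<(k-1)j,\qquad
\text{(ii) it is connected and } j>2\log_2n,\qquad
\text{or (iii) } v>n/2.
\]
\end{definition}

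The incidence graph has $v+j$ vertices and $kj$ edges. So a connected formula
has $v\le(k-1)j+1$, and it has at most one cycle unless (i) holds. The next
lemma is the usual first moment count for sparse random hypergraphs. Put
\[
a=\frac1{4e^{k+1}sk},\qquad b=t(2t)^k.
\]

\begin{lemma}\label{lem:sparse}
If $q\le an^{1-k}$, the expected number of constraints that lie in an irregular
subformula of $\Phi_q$ is $O(1/n)$.
\end{lemma}

\begin{proof}
Any subformula has $v\le\min(kj,n)$. The expected number of subformulas with
given $j$ and $v$ is thus at most
\[
\binom nv\binom{sv^k}{j}q^j
\le\Bigl(\frac{en}v\Bigr)^v\Bigl(eska\,\Bigl(\frac vn\Bigr)^{k-1}\Bigr)^j
\le4^{-j}\Bigl(\frac vn\Bigr)^{(k-1)j-v}.
\]
In cases (i), (ii), (iii) the last exponent is at least $1$, $-1$, $-j$
respectively. So the last factor is at most $v/n$ in case (i), at most
$n\le2^j/n$ in case (ii), and at most $2^j\le2^{j+1}v/n$ in case (iii). In every
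case the whole bound is at most $2^{1-j}kj/n$. Multiplying by $j$ and summing
over $v\le kj$ and $j\ge1$ gives at most
$\frac{k^2}{n}\sum_jj^32^{1-j}=O(1/n)$.
\end{proof}

We can now locate the threshold up to a constant factor, as in \cite{molloy}. At
$p=an^{1-k}$, with probability $1-O(1/n)$ no component of $\Phi_p$ is irregular,
and then $\Phi_p$ is satisfiable by Lemma~\ref{lem:good}. On the other hand,
every assignment gives one value to at least $n/t$ variables, so by (W2) it
violates at least $(n/2t)^k$ members of $\Omega$. At $p=bn^{1-k}$ the expected
number of solutions is therefore at most $t^ne^{-tn}=o(1)$. Hence, for fixed
$\epsilon$ and large $n$,
\begin{equation}\label{eq:location}
an^{1-k}\le p_\epsilon<p_{1-\epsilon}\le bn^{1-k}\le1/2.
\end{equation}

Next we show that fixing a few variables to good values rarely matters. The idea
of comparing a \emph{unit constraint} $x=\delta$ with copies of $\Gamma_\delta$
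comes from \cite{istrate}, following \cite{friedgut,af}. We make the comparison
by counting the variables that cannot take the value $\delta$, much as frozen
variables are counted in \cite{openai,gamarnik}.

\begin{claim}\label{claim:pin}
Let $B$ be a copy of $\Phi_r$, where $\frac a2n^{1-k}\le r\le\frac12$. Fix a
formula $F$ and a conjunction
$G=(x_1=\delta_1)\wedge\cdots\wedge(x_\ell=\delta_\ell)$, where the $\delta_i$
are good and the $x_i$ are distinct variables not occurring in $F$. If $F$ and
$G$ together involve at most $n/2$ variables, then
\[
\Pr[F\wedge B\text{ is satisfiable and }F\wedge G\wedge B\text{ is not}]
=O\bigl(\ell\,n^{-1/(2k)}\bigr).
\]
\end{claim}

\begin{proof}
Let $F_i$ be $F$ together with the first $i-1$ unit constraints, and let $U_i$
be the set of variables not occurring in $F_i$. Then $x_i\in U_i$ and
$|U_i|\ge n/2$. Define
\[
Z_i=\{y\in U_i:\ F_i\wedge B\text{ has a solution, but none with }y=\delta_i\}.
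\]
The event in the claim implies that $x_i\in Z_i$ for some $i$. Permutations of
$U_i$ preserve $F_i$ and the law of $B$, so
$\Pr[x_i\in Z_i]=\E|Z_i|/|U_i|\le2\E|Z_i|/n$.

Let $h(B)$ indicate that $F_i\wedge B$ is unsatisfiable. By (W4), every copy of
$\Gamma_{\delta_i}$ on $k$ distinct variables of $Z_i$ is pivotal for $h$ at
$B$. There are at least $\max(|Z_i|-k,0)^k$ such copies, so by (\ref{eq:sqrt})
\[
\E\bigl[\max(|Z_i|-k,0)^k\bigr]\le\sqrt{\frac{sn^k}{r(1-r)}}=O(n^{k-1/2}).
\]
Jensen's inequality gives $\E|Z_i|=O(n^{1-1/(2k)})$. Now sum over $i$.
\end{proof}

To finish the proof, fix $\epsilon$ and take any
$p\in[p_\epsilon,p_{1-\epsilon}]$. We apply Proposition~\ref{prop:jensen} to the
indicator $f$ of unsatisfiability, with $q=\frac a2n^{1-k}$. We have
$V=\mu(p)(1-\mu(p))\ge\epsilon/2$, and by (\ref{eq:location})
\[
q\le r\le p=O(q),\qquad \rho\ge\rho_0:=\frac a{4b}.
\]

Call $c\in\Omega$ \emph{exceptional} if it lies in an irregular subformula of
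$A\cup\{c\}$. This event is independent of the event $c\in A$, so
Lemma~\ref{lem:sparse} says that
\begin{equation}\label{eq:exceptional}
q\sum_c\Pr[c\text{ is exceptional}]=O(1/n).
\end{equation}

Fix $A$ and a constraint $c$ that is not exceptional. Then $A\cup\{c\}$ involves
at most $n/2$ variables, and its component $K$ containing $c$ has at most one
cycle and at most $2k\log_2n$ variables. Let $F=A\setminus K$. By
Lemma~\ref{lem:good}, $K$ has a solution with good values; write it as a
conjunction $G$ of unit constraints on the variables of $K$.

Suppose that $c\notin B$ and $c$ is pivotal for $f$ at $A\cup B$. Then
$F\wedge B$ is satisfiable, being part of $(A\cup B)\setminus\{c\}$. But
$F\wedge G\wedge B$ is unsatisfiable, because it implies $A\cup B\cup\{c\}$.
Since $\Pr[c\in B]=r=O(1/n)$, Claim~\ref{claim:pin} gives
\[
\Delta_c\le\eta,\qquad\text{where }\eta=O\bigl(n^{-1/(2k)}\ln n\bigr)
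\text{ does not depend on $A$, $c$ or $p$.}
\]

Thus $\Delta_c^2\le\eta\Delta_c+\one_{c\text{ is exceptional}}$ for all $A$ and
$c$. Note that $\sigma^2\sum_c\E\Delta_c=I$ and $\sigma^2=O(q)$. So
Proposition~\ref{prop:jensen} and (\ref{eq:exceptional}), after division by $V$,
give
\begin{equation}\label{eq:final}
\rho_0^{\,I/V}\le\eta\,\frac IV+O\Bigl(\frac1{\epsilon n}\Bigr).
\end{equation}
Let $\gamma=1/(4k\ln(1/\rho_0))$. If $I/V\le\gamma\ln n$, the left side of
(\ref{eq:final}) is at least $n^{-1/(4k)}$, while the right side is
$O(n^{-1/(2k)}\ln^2n+1/(\epsilon n))$. This is impossible once $n$ is large in
terms of $\CC$ and $\epsilon$. Hence, by (\ref{eq:influence}),
\[
\frac{d}{d\ln p}\,\ln\frac{\mu(p)}{1-\mu(p)}=\frac{p\,\mu'(p)}{V}\ge\frac IV>\gamma\ln n
\qquad\text{for all }p\in[p_\epsilon,p_{1-\epsilon}].
\]
Integrating over this interval gives
$\gamma\ln n\cdot\ln(p_{1-\epsilon}/p_\epsilon)\le2\ln(1/\epsilon)$. In
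particular
$(p_{1-\epsilon}-p_\epsilon)/p_{1/2}\le p_{1-\epsilon}/p_\epsilon-1\to0$, and
the theorem is proved. \qed

\section{Conclusions}

The reason no booster theorem is needed lies in the choice of $A$. Comparing the
derivatives $D_cf$ with smoothed versions of them is the plan of Kahn, Kalai and
Linial \cite{kkl}, who bound the smoothed derivatives by hypercontractivity.
When the number of constraints is linear in $n$, a constant amount of smoothing
already leaves a subcritical formula. The smoothed derivative $\Delta_c$ can
then be bounded \emph{pointwise}, by looking at one small component. Condition
(W4) enters only in this bound, through Claim~\ref{claim:pin}.

The left side of Proposition~\ref{prop:jensen} decays exponentially in $I/V$, so
the argument stops at relative width $O(1/\ln n)$. We leave open whether the
polynomial bounds of \cite{car2,openai,zakharov} extend to every extremely
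well-behaved set of constraints.

\end{document}
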